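\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Hodge numbers of 3-folds of Borcea--Voisin type]
{Hodge numbers of Calabi--Yau 3-folds of Borcea--Voisin type
and exceptional divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cattaneo and Garbagnati on the
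existence and the Hodge numbers of the crepant resolutions of
$(S\times E)/(\Z/n\Z)$, where $S$ is a K3 surface, $E$ is an elliptic curve
and $n=2,3,4,6$. First we observe that the numbers $h^{2,q}$ of a resolution
depend only on the quotient and on the birational types of the exceptional
divisors. Then we obtain a crepant resolution by one normalized blow up and
count its exceptional divisors. The four orders are treated together, without
orbifold cohomology or motivic integration. Finally, we specialize the
resulting formula to each order.
\end{abstract}

\maketitle

\section{Introduction}

Borcea \cite{Bo} and Voisin \cite{V} obtained Calabi--Yau 3-folds by dividing
the product of a K3 surface $S$ and an elliptic curve $E$ by an involution and
resolving the quotient. The involution can be replaced by an automorphism
$\alpha_S\times\alpha_E^{-1}$ of order $n=3,4$ or $6$, where $\alpha_S$ and
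$\alpha_E$ multiply the periods by the same primitive $n$-th root of unity.
The order 3 was studied by Rohde \cite{R} and Dillies \cite{Di}. Cattaneo and
Garbagnati \cite{CG} treated all the orders. Their main result says that the
quotient has a Calabi--Yau resolution, and expresses the Hodge numbers of every
crepant resolution through the fixed loci of the powers of $\alpha_S$
(\cite[Propositions 3.2, 3.4, 4.1, 5.1, 6.1, 7.1]{CG}).

The proof in \cite{CG} follows each fixed curve and point through a sequence of
blow ups, quotients and contractions which depends on $n$. Burek \cite{Bu1}
gave a shorter computation with the orbifold cohomology of Chen and Ruan
\cite{CR}, and in \cite{Bu2} he turned it into a generating function valid for
any number of factors. This is the simplest earlier proof that we know. It
rests on Yasuda's theorem \cite{Y}, proved by motivic integration, that the
orbifold Hodge numbers are those of any crepant resolution. The existence of
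the resolution needs a separate argument.

Here we use instead the following remark. The unknown Hodge numbers of a
Calabi--Yau 3-fold are $h^{2,1}$ and $h^{2,2}=h^{1,1}$, and the corresponding
coefficients of the Hodge--Deligne polynomial do not change when curves and
points are removed. So one has to know the exceptional divisors only up to
birational equivalence (Proposition \ref{prop: divisors}). Their intersections
and the special fibers of the resolution play no role. The same remark shows
that all the crepant resolutions have the same Hodge numbers (Proposition
\ref{prop: independence}). It is then enough to produce one resolution, which
we do by a single normalized blow up (Proposition \ref{prop: resolution}).
Grouping its exceptional divisors according to the branch points of
$E\ra E/\alpha_E$ gives one formula for all $n$ (Theorem \ref{thm: main}).
The two tools of the proof are the additivity of the Hodge--Deligne numbers
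and elementary toric geometry. No form of the McKay correspondence and no
classification of automorphisms of K3 surfaces is assumed.

Several of the ideas have appeared before. The toric resolution of $\C^3/H$,
for $H\subset SL_3(\C)$ abelian, goes back to \cite{MOP} and \cite{Ro}. The
indexing of crepant divisors by junior elements and their monomial valuations
is due to Ito and Reid \cite{IR}. Projective subdivisions defined by concave
functions come from \cite{KKMS}, and our function is the one which defines
Delaunay subdivisions. Batyrev and Dais \cite{BD} applied the Hodge--Deligne
polynomial to crepant resolutions, computing all of it from the cohomology of
the fibers. Betti numbers of 3-folds are compared through exceptional divisors
in \cite{Ca} and \cite{CT}, and Proposition \ref{prop: independence} is a known
statement (cf.\ \cite{Ko}). Our contribution is the short argument obtained by
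keeping only the numbers $h^{2,q}$.

The proof is complete at the end of Section \ref{sec: BV}. In Sections
\ref{sec: 2}--\ref{sec: 6} we substitute in the formula and recover the
expressions of \cite{CG}. Known results on the fixed loci are quoted only
there, in order to change variables. For $n=4$ we also find a case which has to
be added to \cite[Proposition 6.1]{CG} (Example \ref{ex: two elliptic}). We do
not discuss the further results of \cite{CG} on monodromy and on elliptic
fibrations.

\section{Preliminary results}

We work with complex algebraic varieties. A \emph{resolution} of a projective
variety $Y$ is a birational morphism $X\ra Y$ with $X$ smooth and complete. If
$K_Y$ is trivial, the resolution is \emph{crepant} when $K_X$ is trivial. A
\emph{Calabi--Yau 3-fold} is a smooth projective 3-fold with trivial canonical
bundle and $h^{1,0}=h^{2,0}=0$.

\subsection{Automorphisms of elliptic curves and of K3 surfaces}
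\label{subsec: automorphisms}

Let $\zeta_n$ be a primitive $n$-th root of unity, $n\geq 2$. Let $\alpha_E$ be
an automorphism of an elliptic curve $E$ such that
$\alpha_E^*\omega_E=\zeta_n\omega_E$, where $\omega_E$ spans $H^{1,0}(E)$. For
a suitable origin, $\alpha_E$ is the multiplication by $\zeta_n$. Its trace
$\zeta_n+\zeta_n^{-1}$ on $H^1(E,\Z)$ is an integer, so $n=2,3,4,6$. A power of
$\alpha_E$ of order $d=2,3,4,6$ has $|1-\zeta_d|^2=4,3,2,1$ fixed points
respectively. Hence the ramification indices over the branch points of
$E\ra E/\alpha_E$ form the list
\[
B_2=(2,2,2,2),\qquad B_3=(3,3,3),\qquad B_4=(4,4,2),\qquad B_6=(6,3,2).
\]

Let $\alpha_S$ be an automorphism of order $n$ of a K3 surface $S$ such that
$\alpha_S^*\omega_S=\zeta_n\omega_S$, where $\omega_S$ spans $H^{2,0}(S)$. The
invariant part of $H^2(S,\R)$ is defined over $\Q$, has type $(1,1)$ and
contains a K\"ahler class, so $S$ is projective. Let $r$ and $m$ be the
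multiplicities of the eigenvalues $1$ and $\zeta_n$ of $\alpha_S^*$ on
$H^2(S,\C)$. Let $e_j$ be the Euler characteristic of $\Fix_{\alpha_S^j}(S)$,
so that $e_0=24$. By the Lefschetz formula $\alpha_S^j$ has trace $e_j-2$ on
$H^2(S,\C)$, and therefore
\begin{equation}\label{eq: r m}
r=\frac1n\sum_{j=0}^{n-1}e_j-2,\qquad
m=\frac1n\sum_{j=0}^{n-1}\zeta_n^{-j}e_j .
\end{equation}

\subsection{The numbers $h^{2,q}$ of a 3-fold}

For a possibly reducible variety $V$, let
$e^{p,q}(V)=\sum_k(-1)^kh^{p,q}(H^k_c(V))$ be its Hodge--Deligne numbers. We use
three standard properties (\cite{De}, \cite[\S1]{DK}):
\begin{enumerate}
\item $e^{p,q}(V)=e^{p,q}(T)+e^{p,q}(V\smallsetminus T)$ if $T\subset V$ is
closed;
\item $e^{p,q}(V)=0$ if $p>\dim V$;
\item $e^{p,q}(V)=(-1)^{p+q}h^{p,q}(V)$ if $V$ is smooth and complete.
\end{enumerate}
If a finite group $G$ acts on a smooth projective variety $Z$, then
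$H^k(Z/G,\Q)=H^k(Z,\Q)^G$ as Hodge structures, so
$e^{p,q}(Z/G)=(-1)^{p+q}\dim H^{p,q}(Z)^G$. By (1) and (2),
\begin{equation}\label{eq: curves}
e^{2,q}(V)=e^{2,q}(V\smallsetminus T)\quad
\text{if $T\subset V$ is closed and $\dim T\leq 1$.}
\end{equation}

\begin{proposition}\label{prop: divisors}
Let $G$ be a finite group acting on a smooth projective 3-fold $Z$ and let
$f:X\ra Z/G$ be a resolution. Let $D_1,\ldots,D_s$ be smooth projective models
of the prime divisors contracted by $f$. Then, for every $q$,
\[
h^{2,q}(X)=\dim H^{2,q}(Z)^G+\sum_{i=1}^s h^{2,q}(D_i).
\]
\end{proposition}

\begin{proof}
Since $Z/G$ is normal, $f$ is an isomorphism over the complement of a closed
set $T$ with $\dim T\leq1$. Thus
$e^{2,q}(X)=e^{2,q}(Z/G)+e^{2,q}(f^{-1}(T))$. The varieties $f^{-1}(T)$ and
$\coprod_iD_i$ become isomorphic after removing closed sets of dimension at
most 1, so they have the same $e^{2,q}$ by \eqref{eq: curves}.
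\end{proof}

\begin{proposition}\label{prop: independence}
Two birational smooth complete 3-folds $X$, $X'$ with trivial canonical bundle
have the same numbers $h^{2,q}$.
\end{proposition}

\begin{proof}
Let $W$ be a smooth complete 3-fold with birational morphisms to $X$ and $X'$.
The pull-back of the volume form of $X$ vanishes exactly on the exceptional
locus of $W\ra X$, and similarly for $X'$. The two pull-backs are proportional,
because $h^{3,0}(W)=1$. So the two exceptional loci coincide. Their complement
embeds both in $X$ and in $X'$ as the complement of a closed set of dimension
at most 1, and \eqref{eq: curves} applies.
\end{proof}

\subsection{Toric varieties}\label{subsec: toric}

Let $H\subset SL_3(\C)$ be a finite diagonal group. The \emph{weight} of
$\gamma\in H$ is the vector $w(\gamma)=(w_1,w_2,w_3)\in[0,1)^3$ such that
$\gamma^*x_j=\exp(2\pi i w_j)x_j$. Consider the lattice
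$L=\bigcup_{\gamma\in H}(w(\gamma)+\Z^3)$ and its dual $M\subset\Z^3$. A
monomial $x^u$ is invariant if and only if $u\in M$. Thus $\C^3/H$ is the toric
variety of the cone $\R_{\geq0}^3$ and the lattice $L$. We recall the following
facts (\cite[Chapter I]{KKMS}, \cite{CLS}).

\begin{itemize}
\item[(T1)] Let $P\subset\R^3_{\geq0}$ be a polyhedron with vertices in $M$ and
recession cone $\R^3_{\geq0}$. The normalized blow up of the ideal
$(x^u: u\in P\cap M)$ of $\C^3/H$ is the toric variety of the normal fan of
$P$. The rays of this fan are the inner normals of the facets of $P$, and its
maximal cones correspond to the vertices of $P$.
\item[(T2)] A toric variety is smooth if its maximal cones are spanned by bases
of $L$. A ray with primitive generator $w$ gives a prime divisor $D_w$, itself
toric. Along $D_w$ the monomial $x^u$ has order $\langle u,w\rangle$, and
$dx_1\wedge dx_2\wedge dx_3/x_1x_2x_3$ has a simple pole. For a subdivision of
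$\R^3_{\geq0}$, the divisors contracted to the origin of $\C^3/H$ are the $D_w$
with $w\in\R^3_{>0}$.
\end{itemize}

Let $\Delta=\{w\in\R^3_{\geq0}: w_1+w_2+w_3=1\}$. The set $L\cap\Delta$ consists
of the three corners of $\Delta$ and of the weights whose entries have sum 1.

\begin{proposition}[{cf.\ \cite{MOP}, \cite{Ro}}]\label{prop: toric}
The fan over a triangulation of $\Delta$ with vertex set $L\cap\Delta$ defines
a smooth variety, on which $dx_1\wedge dx_2\wedge dx_3$ has neither zeros nor
poles.
\end{proposition}

\begin{proof}
The sum of the entries is a homomorphism $L\ra\Z$, equal to 1 on $\Delta$. Each
triangle has no lattice points besides its vertices, so by Pick's formula two
of its sides form a basis of the kernel. Hence its vertices form a basis of
$L$. By (T2) the variety is smooth, and the form has order $w_1+w_2+w_3-1=0$
along every $D_w$.
\end{proof}

\section{Calabi--Yau 3-folds of Borcea--Voisin type}\label{sec: BV}

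Let $(S,\alpha_S)$ and $(E,\alpha_E)$ be as in Section
\ref{subsec: automorphisms}. We put
\[
Z=S\times E,\qquad G=\langle\alpha_S\times\alpha_E^{-1}\rangle,\qquad
\pi:Z\ra Y=Z/G .
\]
The group $G$ acts on both factors and preserves
$\omega=\omega_S\wedge\omega_E$. For $d\mid n$, let $G_d\subset G$ be the
subgroup of order $d$. If $T$ is a disjoint union of smooth projective curves
and points, let $g(T)$ be the sum of the genera of its curves, and let
\[
v(T)=\Big(\#\{\text{curves of }T\}+\tfrac12\,\#\{\text{isolated points of }T\},
\ g(T)\Big).
\]

\begin{theorem}\label{thm: main}
The quotient $Y$ has a crepant resolution which is a Calabi--Yau 3-fold and to
which $\alpha_S\times\id$ lifts. Every crepant resolution $X$ of $Y$ has
$h^{0,0}=h^{3,0}=1$, $h^{1,0}=h^{2,0}=0$ and
\begin{equation}\label{eq: main}
\big(h^{1,1}(X),h^{2,1}(X)\big)=(r+1,\,m-1)+
\sum_{d\in B_n}\ \sum_{1\neq\gamma\in G_d}v\big(\Fix_\gamma(S)/G_d\big),
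\end{equation}
where the entries of $B_n$ are taken with their repetitions.
\end{theorem}

By \eqref{eq: r m}, the Hodge numbers thus depend only on the topology of the
fixed loci of $\alpha_S,\ldots,\alpha_S^{n-1}$ and of the action of $\alpha_S$
on them.

\subsection{The fixed loci on $S\times E$}

The stabilizer of a point $z\in Z$ is abelian and preserves $\omega$. So in
suitable analytic coordinates centered at $z$ it is a diagonal subgroup of
$SL_3(\C)$. In particular, for $\gamma\neq1$, each connected component $F$ of
$\Fix_\gamma(Z)$ is a smooth curve or a point. Up to the order of its entries,
the weight $w$ of $\gamma$ is constant along $F$, and $w_1+w_2+w_3\in\{1,2\}$.

\begin{definition}[{cf.\ \cite{IR}}]
The pair $(\gamma,F)$ is \emph{junior} if $w_1+w_2+w_3=1$.
\end{definition}

If $F$ is a curve, one entry of $w$ is zero and the pair is junior. If $F$ is a
point, $\gamma^{-1}$ has weight $(1,1,1)-w$, so exactly one of $(\gamma,F)$ and
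$(\gamma^{-1},F)$ is junior. The group $G$ acts on the junior pairs by
translating $F$. The image $\pi(F)$ is a connected component of
$\Fix_\gamma(Z)/G$, hence a smooth curve or a point.

Let $\varphi$ be a holomorphic germ at $z\in F$. We expand it in coordinates
$x$ centered at $z$ in which $\gamma$ is diagonal, and we put
\[
\ord_{\gamma,F}(\varphi)=\min\{\langle u,w\rangle: x^u\text{ occurs in }\varphi\}.
\]
This number does not depend on the coordinates. Indeed, let $x'$ be other such
coordinates, with weight $w'$. A monomial $x^u$ occurring in $x'_j$ has the
same eigenvalue as $x_j'$. So $\langle u,w\rangle$ is non-negative and
congruent to $w'_j$ modulo $\Z$, whence $\langle u,w\rangle\geq w'_j$. By
substitution, the order computed with $x$ is at least the order computed with
$x'$, and the situation is symmetric.

For $c>0$ the condition $\ord_{\gamma,F}\geq c$, imposed at the points of $F$,
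defines a coherent ideal $J_{\gamma,F}(c)\subset\cO_Z$ with zero set $F$.
Locally it is generated by finitely many monomials in the coordinates vanishing
on $F$. It is algebraic because $Z$ is projective.

\subsection{The construction of a crepant resolution}

\begin{proposition}\label{prop: resolution}
There is a projective crepant resolution $f:X\ra Y$, to which
$\alpha_S\times\id$ lifts, whose exceptional prime divisors correspond
bijectively to the $G$-orbits of junior pairs. The divisor of $(\gamma,F)$ is
rational if $F$ is a point, and is birationally ruled over $\pi(F)$ if $F$ is a
curve.
\end{proposition}

\begin{proof}
To a junior pair $(\gamma,F)$ of weight $w$ we attach the number
\[
c_{\gamma,F}=\kappa\,(1-|w|^2+\varepsilon_\gamma),
\]
where $|w|$ is the Euclidean norm. The small positive rationals
$\varepsilon_\gamma$ and the positive integer $\kappa$ are chosen below. Let
$I\subset\cO_Y$ be the $G$-invariant part of
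$\pi_*\bigcap J_{\gamma,F}(c_{\gamma,F})$, the intersection being over all the
junior pairs. Let $f:X\ra Y$ be the normalized blow up of $I$. Then $X$ is
projective. Since $\alpha_S\times\id$ commutes with $G$, it preserves $I$ and
lifts to $X$.

\emph{The variety $X$ is smooth and $K_X$ is trivial.} Let $z\in Z$ have
stabilizer $H$, and identify $Y$ near $\pi(z)$ with $\C^3/H$ near the origin.
We use the notation of Section \ref{subsec: toric}. The points of $L\cap\Delta$
other than the corners are the weights of the junior pairs $(\gamma,F)$ with
$z\in F$, and distinct points belong to distinct $\gamma$. Put
$c(w)=c_{\gamma,F}$ at these points and $c(w)=0$ at the corners. Then $I$ is
generated near $\pi(z)$ by the $x^u$ with $u\in P\cap M$, where
\[
P=\{u\in\R^3:\ \langle u,w\rangle\geq c(w)\ \text{ for all }w\in L\cap\Delta\}.
\]
Only finitely many diagonal groups $H$ occur, so the following three choices
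can be made for all $z$ at once.
\begin{enumerate}
\item For small $\varepsilon_\gamma$, every inequality defines a facet of $P$.
To see this, take $\kappa=1$ and $\varepsilon_\gamma=0$, so that
$c(w)=1-|w|^2$ on all of $L\cap\Delta$. Given $w_0\in L\cap\Delta$, the vector
$u=(1+|w_0|^2)(1,1,1)-2w_0$ satisfies
\[
\langle u,w\rangle-c(w)=|w-w_0|^2 .
\]
So $u\in P$, and equality holds only for $w=w_0$. The existence of such a
vector persists under small changes of $c$.
\item For general $\varepsilon_\gamma$, no four of the planes
$\langle u,w\rangle=c(w)$ have a common point. Indeed, four vectors $w$ satisfy
a non-trivial linear relation, which cannot involve only the corners. A common
point imposes the same relation on the numbers $c(w)$, and this is a
non-trivial equation in the $\varepsilon_\gamma$.
\item For sufficiently divisible $\kappa$, the vertices of $P$ lie in $M$,
because they are rational and $\kappa$ rescales $P$.
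\end{enumerate}
By (3) and (T1), over a neighborhood of $\pi(z)$ the variety $X$ is the toric
variety of the normal fan of $P$. By (1) and (2) this is the fan over a
triangulation of $\Delta$ with vertex set $L\cap\Delta$. The form $\omega$ is
an invariant unit times $dx_1\wedge dx_2\wedge dx_3$. So by Proposition
\ref{prop: toric}, $X$ is smooth and $\omega$ induces a volume form on it.

\emph{The exceptional divisors.} By (T2), the divisors contracted to the point
$\pi(z)$ are the $D_w$ with $w$ in the interior of $\Delta$. They are toric,
hence rational, and they correspond to the junior pairs $(\gamma,\{z\})$.

Any other exceptional divisor maps onto $\pi(F)$ for some fixed curve $F$. The
stabilizer $H$ of a general $z\in F$ fixes $F$ pointwise, and the junior pairs
with component $F$ are the $(\gamma,F)$ with $1\neq\gamma\in H$. Their weights
lie on one side of $\Delta$, and the triangulation joins them to the opposite
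corner. So over a neighborhood of $\pi(z)$, the variety $X$ is the product of a
disc and of the minimal resolution of a singularity $A_{|H|-1}$. The fiber over
$\pi(z)$ is a chain of copies of $\PP^1$, one in each $D_{w(\gamma)}$, which we
label by $\gamma$. The divisor $D_{w(\gamma)}$ is the one along which invariant
germs vanish to the order $\ord_{\gamma,F}$. Hence the labels are locally
constant along $\pi(F)$ and independent of the coordinates. As $G$ is abelian,
they do not change if $z$ is replaced by another point of its orbit. Therefore
the curves with a given label sweep out one prime divisor, birationally ruled
over $\pi(F)$, and distinct labels give distinct divisors.
\end{proof}

\subsection{The Hodge numbers}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Serre duality $h^{1,1}=h^{2,2}$ and $h^{1,0}=h^{2,3}$, so we have to compute
the numbers $h^{2,q}(X)$. By Proposition \ref{prop: independence} we can take
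for $X$ the resolution of Proposition \ref{prop: resolution}. We evaluate the
two terms in Proposition \ref{prop: divisors}.

By the K\"unneth formula $H^{2,0}(Z)^G=0$, $H^5(Z)^G=0$ and
\begin{align*}
H^3(Z)^G&=\big(H^2(S)_{\zeta_n}\otimes H^{1,0}(E)\big)\oplus
\big(H^2(S)_{\zeta_n^{-1}}\otimes H^{0,1}(E)\big),\\
H^4(Z)^G&=H^4(S)\oplus\big(H^2(S)_1\otimes H^2(E)\big),
\end{align*}
where the subscripts denote eigenspaces of $\alpha_S^*$. The first space has
dimension $2m$ and its $(3,0)$ part is spanned by $\omega$. The second has
dimension $r+1$ and type $(2,2)$. So $H^{2,q}(Z)^G$ has dimension
$0$, $m-1$, $r+1$, $0$ for $q=0,1,2,3$.

A smooth model of the divisor of $(\gamma,F)$ has $h^{2,0}=h^{2,3}=0$ and
$(h^{2,2},h^{2,1})=(1,g(\pi(F)))$. In particular $h^{2,0}(X)=h^{1,0}(X)=0$.
All the pairs with $F$ a curve are junior, while on the pairs with $F$ a point
the map $\gamma\mapsto\gamma^{-1}$ exchanges the junior ones with the others.
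Summing over the orbits of junior pairs we thus find
\[
\big(h^{1,1}(X),h^{2,1}(X)\big)=(r+1,\,m-1)+
\sum_{1\neq\gamma\in G}v\big(\Fix_\gamma(Z)/G\big).
\]
Finally, $\Fix_\gamma(Z)=\Fix_\gamma(S)\times\Fix_\gamma(E)$, and
$\Fix_\gamma(E)$ consists of one orbit $G/G_d$ for each entry $d$ of $B_n$ with
$\gamma\in G_d$. Hence
\[
\Fix_\gamma(Z)/G=\coprod_{d\in B_n,\ \gamma\in G_d}\Fix_\gamma(S)/G_d ,
\]
and \eqref{eq: main} follows.
\end{proof}

Let $S_d\subset S$ be the fixed locus of $G_d$, which is also the fixed locus of
each generator of $G_d$. The double sum in \eqref{eq: main} is
\begin{equation}\label{eq: table}
\begin{array}{ll}
4v(S_2) & \text{if } n=2,\\
6v(S_3) & \text{if } n=3,\\
4v(S_4)+2v(S_2/G)+v(S_2) & \text{if } n=4,\\
2v(S_6)+2v(S_3/G)+v(S_2/G)+2v(S_3)+v(S_2) & \text{if } n=6.
\end{array}
\end{equation}

\begin{rem}
Every curve fixed by a non-trivial power of $\alpha_S$ lies in $S_2$ or in
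$S_3$. So by \eqref{eq: table}, $h^{2,1}(X)=m-1$ if and only if all these
curves are rational. This is the numerical input for the study of maximal
families in \cite{CG}.
\end{rem}

From now on $X$ is any crepant resolution of $Y$. In each case its Euler
characteristic is $2(h^{1,1}-h^{2,1})$.

\section{Quotient of order 2}\label{sec: 2}

At a fixed point, a non-symplectic involution has eigenvalues $1$ and $-1$. So
$S_2$ consists of curves. Let $N$ be their number and $N'=g(S_2)$. Let
$(\Z/2\Z)^a$ be the discriminant group of $H^2(S,\Z)^{\alpha_S}$. By
\cite[Theorem 4.2.2]{N}, either $S_2$ is the union of two elliptic curves or it
contains at most one curve of positive genus. Moreover, if $S_2\neq\emptyset$,
then $2N=r-a+2$ and $2N'=22-r-a$.

\begin{proposition}
If $n=2$, then
\[
h^{1,1}=r+1+4N=11+5N-N',\qquad h^{2,1}=m-1+4N'=11+5N'-N.
\]
If $S_2\neq\emptyset$, these numbers are $5+3r-2a$ and $65-3r-2a$.
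\end{proposition}

\begin{proof}
We have $v(S_2)=(N,N')$, and \eqref{eq: r m} gives $r=10+N-N'$ and $m=22-r$.
\end{proof}

\section{Quotient of order 3}\label{sec: 3}

Let $S_3$ consist of $k$ curves and $p$ isolated points, and let $(\Z/3\Z)^a$
be the discriminant group of $H^2(S,\Z)^{\alpha_S}$. By \cite[Section 2]{AS1},
at most one of the curves has positive genus, and $4g(S_3)=22-r-2a$,
$4k=6+r-2a$, $2p=r-2$.

\begin{proposition}
If $n=3$, then
\[
h^{1,1}=r+1+6k+3p=7+4r-3a,\qquad h^{2,1}=m-1+6g(S_3)=43-2r-3a.
\]
\end{proposition}

\begin{proof}
We have $v(S_3)=(k+p/2,\,g(S_3))$ and $r+2m=22$.
\end{proof}

\section{Quotient of order 4}\label{sec: 4}

Suppose that $\alpha_S$ fixes $k$ curves of $S_2$ pointwise, acts as a
non-trivial involution on $b$ of them, and exchanges the remaining $2a$ in
pairs. Put $N=k+b+2a$ and $h=k-g(S_4)$. Let $p$ be the number of isolated
points of $S_4$. The holomorphic Lefschetz formula gives $p=2h+4$
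(\cite[Proposition 1]{AS2}), and in particular $S_4\neq\emptyset$.

If $S_2$ is not the union of two elliptic curves, we can therefore choose an
invariant curve $D\subset S_2$ such that all the other curves of $S_2$ are
rational. We write $p=n_1+n_2$, where $n_2$ counts the isolated points of $S_4$
which lie on $D$.

\begin{proposition}\label{prop: 4}
If $n=4$, then $h^{1,1}=r+1+7k+3b+4a+2p$. Moreover:
\begin{enumerate}
\item if $\alpha_S$ is the identity on $D$, then $h^{2,1}=m-1+7g(D)$, and
\[
h^{1,1}=22+17k+5a-10g(D),\qquad h^{2,1}=4-k-a+8g(D);
\]
\item if $\alpha_S$ is not the identity on $D$, then
$h^{2,1}=m+2g(D)-n_2/2$, and
\[
h^{1,1}=\tfrac{102-7n_2-2g(D)}{4}+17k+5a,\qquad
h^{2,1}=\tfrac{18-n_2+10g(D)}{4}-k-a;
\]
\item if $S_2$ is the union of two elliptic curves, then $(h^{1,1},h^{2,1})$ is
$(25,13)$ if $\alpha_S$ fixes one of them pointwise, and $(21,9)$ otherwise.
\end{enumerate}
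\end{proposition}

\begin{proof}
The first entries of $v(S_4)$, $v(S_2/G)$, $v(S_2)$ are $k+p/2$, $N-a$, $N$. So
\eqref{eq: table} gives the value of $h^{1,1}$, and
\[
h^{2,1}=m-1+4g(S_4)+2g(S_2/G)+g(S_2).
\]
Since $e_1=e_3=2h+p=4h+4$ and $e_2=2N-2g(S_2)$, formula \eqref{eq: r m} reads
\[
r=6+2h+\tfrac12\big(N-g(S_2)\big),\qquad m=6-\tfrac12\big(N-g(S_2)\big).
\]
In case (1) the three genera in $h^{2,1}$ equal $g(D)$. In case (2) they are
$0$, $(2g(D)+2-n_2)/4$ and $g(D)$, by Riemann--Hurwitz. A non-trivial
involution of $\PP^1$ has two fixed points. Hence $h=k-g(D)$, $p=2b$ in case
(1), and $h=k$, $p=2(b-1)+n_2$ in case (2). Eliminating $r$, $m$, $b$ and $p$
gives the displayed expressions.

In case (3) we have $h=0$, $p=4$ and $r=m=6$. So $\alpha_S$ preserves both
curves and has four fixed points on one of them. On the other it is the
identity or a translation. Accordingly $v(S_4)$, $v(S_2/G)$, $v(S_2)$ are
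$(3,1)$, $(2,1)$, $(2,2)$ or $(2,0)$, $(2,2)$, $(2,2)$.
\end{proof}

\begin{example}\label{ex: two elliptic}
In case (3), only the pair $(25,13)$ is listed in \cite[Proposition 6.1]{CG},
and \cite{Bu1} excludes this case. Both pairs occur. The equation
\[
y^2=t^4(x^4+1)+x^4-1
\]
defines a double cover $S$ of $\PP^1\times\PP^1$ branched along a smooth curve
of bidegree $(4,4)$. It is a K3 surface, with $\omega_S=dt\wedge dx/y$. The
automorphisms which send $(t,x,y)$ to $(it,x,y)$ and to $(it,-x,-y)$ multiply
$\omega_S$ by $i$. They have the same square, whose fixed locus consists of the
elliptic curves $t=0$ and $t=\infty$. The first fixes the curve $t=0$
pointwise. The second changes the sign of $x$, so it fixes neither curve
pointwise.
\end{example}

\section{Quotient of order 6}\label{sec: 6}

Let $l$, $k$, $N$ be the numbers of curves of $S_6$, $S_3$, $S_2$. Suppose that
$\alpha_S$ exchanges $a$ pairs of curves and $n'$ pairs of isolated points of
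$S_3$, and permutes cyclically $b$ triples of curves of $S_2$. At an isolated
point of $S_6$ the eigenvalues of $\alpha_S$ are $(\zeta_6^2,\zeta_6^5)$ or
$(\zeta_6^3,\zeta_6^4)$. Let $p_{(2,5)}$ and $p_{(3,4)}$ be the numbers of
points of the two kinds.

By the results recalled in Sections \ref{sec: 2} and \ref{sec: 3}, there is at
most one curve of positive genus $D$ in $S_6$, at most one, $B$, in $S_3$, and
there are at most two, $F_1$ and $F_2$, in $S_2$. They are all invariant, since
an orbit of curves of $S_2$ has length 1 or 3. Below, the terms referring to a
curve which does not exist are zero.

\begin{proposition}
If $n=6$, then
\begin{align*}
h^{1,1}&=r+1+2l+4k-2a+2N-2b+3n'+3p_{(2,5)}+p_{(3,4)},\\
h^{2,1}&=m-1+2g(D)+2g(B)+2g(B/G)+\sum_{j=1}^2\big(g(F_j)+g(F_j/G)\big).
\end{align*}
\end{proposition}

\begin{proof}
Squaring the eigenvalues, we see that the isolated points of $S_3$ fixed by
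$\alpha_S$ are exactly the points of the first kind. So the first entries of
$v(S_6)$, $v(S_3/G)$ and $v(S_3)$ are
\[
l+\tfrac12\big(p_{(2,5)}+p_{(3,4)}\big),\qquad
k-a+\tfrac12\big(p_{(2,5)}+n'\big),\qquad
k+\tfrac12p_{(2,5)}+n' ,
\]
and those of $v(S_2/G)$ and $v(S_2)$ are $N-2b$ and $N$. Both formulas now
follow from \eqref{eq: table}.
\end{proof}

\end{document}
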